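\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb,geometry,algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\pmax}{p_{\max}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}

\title{Faster Minimization of Tardy Weight\newline on a Single Machine with Few Due Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The $1||\sum w_jU_j$ problem asks for a single-machine schedule that minimizes the total weight of tardy jobs. It generalizes 0/1-Knapsack, and the 1969 algorithm of Lawler and Moore solves it in $O(P\cdot n)$ time, where $P$ is the total processing time of the $n$ jobs. When weights equal processing times, Bringmann, Fischer, Hermelin, Shabtay, and Wellnitz replaced the factor $n$ by the number $D_\#$ of different due dates. Their method does not extend to general weights. We give two deterministic algorithms:
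\begin{itemize}
\item The first solves $1||\sum w_jU_j$ in $D_\#^2\cdot n\cdot\pmax\cdot N^{o(1)}$ time, where $\pmax$ and $w_{\max}$ are the largest processing time and weight, and $N=n\pmax w_{\max}$. With few due dates and polynomially bounded weights, this is almost linear in $n\pmax$.
\item The second computes the $(\max,\min)$-skewed convolution of Bringmann \emph{et al.} in $n^{2-1/\omega+o(1)}\le n^{14/9+o(1)}$ time. This improves the known exponent $5/3$, and it reaches their target of $3/2$ if $\omega=2$.
\end{itemize}
The first result rests on a procedure that applies the Knapsack dynamic program to an \emph{arbitrary} initial table while visiting only $\pmax\cdot N^{o(1)}$ states per job.
\end{abstract}

\section{Introduction}

We study the minimization of the total weight of tardy jobs on one machine. The input is a set of jobs $J=\{1,\ldots,n\}$. Job $j$ has a \emph{processing time} $p_j$, a \emph{weight} $w_j$, and a \emph{due date} $d_j$, all positive integers. A \emph{schedule} runs the jobs one after another from time $0$. A job is \emph{early} if it completes by its due date, and \emph{tardy} otherwise. With $U_j$ indicating that $j$ is tardy, the problem of minimizing $\sum w_jU_j$ is denoted $1||\sum w_jU_j$. The special case $w_j=p_j$ is denoted $1||\sum p_jU_j$.

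With a common due date, these two problems are 0/1-Knapsack and Subset Sum. Both are weakly NP-hard, and our interest is in pseudo-polynomial time algorithms. We write $P=\sum p_j$, and $\pmax$, $w_{\max}$, $d_{\max}$ for the largest processing time, weight, and due date. The number of different due dates is $D_\#$.

\subsection{State of the Art}

The classical bound is the following.

\begin{theorem}[\cite{LM}]\label{thm:LM}
$1||\sum w_jU_j$ can be solved in $O(P\cdot n)$ time.
\end{theorem}

Bringmann \emph{et al.}~\cite{BFHSW} improved on this for $1||\sum p_jU_j$ in two ways. One of their algorithms takes $\tilde O(P\cdot D_\#)$ time. The other takes $\tilde O(P^{7/4})$ time, using an algorithm with exponent $7/4$ for a new ``skewed'' convolution. Klein, Polak, and Rohwedder~\cite{KPR} lowered both exponents to $5/3$. After further work~\cite{SS}, Fischer and Wennmann settled the dependence on $P$.

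\begin{theorem}[\cite{FW}]
$1||\sum p_jU_j$ can be solved in $\tilde O(P)$ time.
\end{theorem}

These algorithms only need to know which loads are attainable. With general weights one must know the best weight for each load, and much less is known. Jansen, Schumacher, and Wambsganz~\cite{JSW} obtain $\tilde O(n+d_{\max}^2)$ time. For few due dates, Hermelin, Molter, and Shabtay proved the following.

\begin{theorem}[\cite{HMS}]\label{thm:HMS}
$1||\sum w_jU_j$ can be solved in $\tilde O(D_\#n+D_\#d_{\max}\pmax)$ time.
\end{theorem}

Since $P$ and $d_{\max}$ can be of order $n\pmax$, Theorems~\ref{thm:LM} and~\ref{thm:HMS} give $n^2\pmax$ and $n\pmax^2$, even for two due dates. The known lower bounds are much smaller.

\begin{theorem}[\cite{ABHS1,ABHS2}]\label{thm:LB}
Let $\varepsilon>0$. Under SETH, $1||\sum w_jU_j$ has no $n^{O(1)}\pmax^{1-\varepsilon}$ time algorithm, even for $D_\#=1$. Under $\forall\exists$-SETH, it has no $\tilde O(n+n^{1-\varepsilon}\pmax)$ time algorithm when $D_\#$ is unrestricted.
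\end{theorem}

This leaves the following question:
\begin{quote}\centering
\emph{Can $1||\sum w_jU_j$ be solved in time almost linear in $n\cdot\pmax$?}
\end{quote}

There has been recent progress for a common due date. Knapsack can be solved in $\tilde O(n+\pmax^2)$ time~\cite{Bringmann,Jin}. Zhou~\cite{Zhou} lowered this exponent after Alman and Vassilevska Williams~\cite{AV} refuted the $(\min,+)$-Convolution Conjecture. Jin and Mao~\cite{JM} and Chen, Mao, and Zhang~\cite{CMZ} solved Subset Sum in $O(n+\pmax^{1+o(1)})$ time.

\subsection{Our Results}

Our main result answers the question when there are few due dates. Let $N=n\pmax w_{\max}$.

\begin{theorem}\label{thm:main}
$1||\sum w_jU_j$ can be solved deterministically in $D_\#^2\cdot n\cdot\pmax\cdot N^{o(1)}$ time.
\end{theorem}

The case $D_\#=1$ is Knapsack. The point of the theorem is that further due dates do not raise the exponent of $\pmax$, which is optimal by Theorem~\ref{thm:LB}. If weights are polynomially bounded and $P=\Theta(n\pmax)$, the running time is $D_\#^2P^{1+o(1)}$. This is a weighted counterpart of the $\tilde O(P\cdot D_\#)$ bound of~\cite{BFHSW}. We do not remove the factor $D_\#^2$, so the question stays open for unrestricted due dates.

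A fast Knapsack algorithm alone does not give Theorem~\ref{thm:main}. The jobs before a tight due date leave behind a table of optimal values with no useful structure, and the later jobs must be applied to all of its entries at once. We do this by comparing solutions \emph{halfway}. If two solutions with different start times reach the same halfway point, the better start can be combined with the average of the two job sets. This eliminates most combinations of a start time and a job set.

The closest earlier work is~\cite{JM,CMZ}. From there we take the plan of lifting the numbers to a low-dimensional lattice and covering the resulting convex body by Macbeath regions. Lifts of this kind are also used for Knapsack in~\cite{Zhou}. The halfway comparison is a discrete form of the fact that optimal transport paths do not cross~\cite{McCann}. Its combination with Macbeath regions, which handles an arbitrary table, is the main new step.

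Bringmann \emph{et al.}~\cite{BFHSW} also asked whether skewed convolution can be computed with exponent $3/2$. Our second result is independent of the first, and gives a positive answer if the matrix multiplication exponent $\omega$ is $2$.

\begin{theorem}\label{thm:skew}
The $(\max,\min)$-skewed convolution of two length-$n$ vectors with polynomially bounded integer entries can be computed deterministically in $n^{2-1/\omega+o(1)}$ time.
\end{theorem}

With $\omega\le 9/4$~\cite{OpenAI}, the exponent is at most $14/9$.

\subsection{Roadmap}

Section~\ref{sec:prelim} introduces our primitives, including the Bridge problem. Section~\ref{sec:alg} reduces scheduling to that problem. Section~\ref{sec:rich} proves a rounding lemma, and Section~\ref{sec:bridge}, the technical core, solves the Bridge problem. Section~\ref{sec:skew} proves Theorem~\ref{thm:skew}, and Section~\ref{sec:disc} lists open problems.

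\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and we assume that $N$ exceeds a sufficiently large constant. For a vector $\zeta$ indexed by jobs, let $p(\zeta)=\sum p_i\zeta_i$, and similarly for other coefficient vectors. The \emph{prefix sums} of $\zeta$ are the numbers $\sum_{i\le j}p_i\zeta_i$.

\paragraph*{Parameters}
We use the following parameters, where the constant in $h$ is sufficiently large:
\begin{gather*}
r=\lceil(\log N)^{1/12}\rceil,\quad \eta=2^{-r^9},\quad F_0=\lceil N^{2/r}\rceil,\quad F=2(r+1)F_0,\quad \beta=\lceil 50\log^2N\rceil,\\
m_0=\lceil2\beta\log N\rceil(6F\beta)^2,\quad m=m_0\beta/\eta^4,\quad E=mF\lceil\log^5N\rceil,\\
h=\Theta(\log N/r^7),\quad R=6(h+1)E,\quad L=2R+1.
\end{gather*}
Here $r$ bounds a dimension, $\eta$ is a geometric precision, and $h$ is the recursion depth. All parameters are $N^{o(1)}$, and so are $\eta^{-O(r^2)}$ and $2^{O(r^6h)}$.

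\paragraph*{Schedules and Costs}
Let $d^{(1)}<\cdots<d^{(D_\#)}$ be the different due dates, and let $J_k$ be the set of jobs with due date $d^{(k)}$. We number the jobs in order of due date. A vector $z\in\{0,1\}^n$ describes a set of jobs that can all be early if and only if its \emph{loads} $s_k=\sum_{j\in J_1\cup\cdots\cup J_k}p_jz_j$ satisfy $s_k\le d^{(k)}$ for all $k$~\cite{LM}. We then call $z$ \emph{feasible}. To break ties, let $M_0=N^{r+2}$ and give job $j$ the \emph{cost}
\[c_j=\sum_{t=0}^r(jM_0)^t-w_jM_0^{r+1}.\]

\begin{lemma}\label{lem:cost}
All costs are negative, and a feasible vector of minimum cost minimizes $\sum w_jU_j$. Moreover, $c(k)\ne0$ for every nonzero $k\in\Z^n$ with at most $r+1$ nonzero entries and $\|k\|_1\le F$.
\end{lemma}
\begin{proof}
The positive terms of all jobs add up to less than $M_0^{r+1}$, which gives the first sentence. For the second, $|\sum_jk_jj^t|\le Fn^r<M_0/2$ for $t\le r$. So $c(k)=0$ forces these $r+1$ moments to vanish, and then $k=0$ by the Vandermonde determinant.\qed
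\end{proof}

\paragraph*{Bridges}
Our main primitive carries a table across a stretch of jobs in which no due date is nearly met.

\begin{definition}[Bridge]
We are given a consecutive range of jobs, some of which are \emph{checkpoints}, integers $x_0,y_0$, and a table $f_0:[x_0,x_0+\pmax)\to\Z\cup\{\infty\}$. A \emph{solution} is a start $x$ with $f_0(x)<\infty$ and a 0/1 vector $z$ on the range, such that $x+\sum_{i\le j}p_iz_i\le d_j$ at every checkpoint $j$. It \emph{ends} at $x+p(z)$ and has cost $f_0(x)+c(z)$. It is \emph{loose} if every checkpoint has slack at least $L\pmax$.

The task is to report, for each $y\in[y_0,y_0+\pmax)$, either $\infty$ or the cost of a solution ending at $y$. If some minimum-cost solution ending at $y$ is loose, the minimum cost must be reported.
\end{definition}

\begin{theorem}\label{thm:bridge}
The Bridge problem can be solved in $n\cdot\pmax\cdot N^{o(1)}$ time.
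\end{theorem}

\paragraph*{Macbeath Regions}
All convex bodies below have dimension at most $r+1$. For an interior point $u$ of a polytope $K$, let $M(u)=(K-u)\cap(u-K)$. This is the Macbeath region of $u$, centered at the origin. The following facts are standard; see, e.g.,~\cite{BL,AFM}.

\begin{lemma}\label{lem:mac}
\begin{enumerate}
\item[(i)] $M(\frac{u+u'}2)$ contains $\frac12M(u)+\frac12M(u')$ and the vector $\frac{u-u'}2$.
\item[(ii)] If $u'\in u+\varepsilon M(u)$ with $\varepsilon<1$, then $(1-\varepsilon)M(u)\subseteq M(u')\subseteq(1+\varepsilon)M(u)$.
\item[(iii)] There is an affine function $g$, nonnegative on $K$, with the following properties for $t\ge1$. On $u+tM(u)$ we have $g\le(r+1)(t+1)$, and all points of $K$ with $g\le t$ lie in $u+(r+1)tM(u)$.
\item[(iv)] If $C\subseteq C'$ are symmetric convex bodies, then $C'\subseteq(r+1)\frac{\vol C'}{\vol C}\,C$.
\end{enumerate}
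\end{lemma}
\begin{proof}
A vector $q$ lies in $M(u)$ exactly when $|a\cdot q|\le b-a\cdot u$ for every facet $a\cdot x\le b$ of $K$. This gives (i) and (ii). For (iii), scale the facets so that $b-a\cdot u=1$, and choose a basis of normals of largest absolute determinant. Let $g$ be the sum of the slacks of these facets. The claims follow because every other normal is a combination of the basis with coefficients in $[-1,1]$. For (iv), if $C'$ has a point of $C$-norm $t$, then the double cone from this point and its negative over a suitable central section of $C$ has volume at least $t\vol(C)/(r+1)$.\qed
\end{proof}

\paragraph*{Progressions}
We approximate the lattice points of a symmetric body by a box.

\begin{lemma}\label{lem:gap}
Let $\Lambda$ be a full-rank lattice, $Q$ a symmetric polytope, and $t,t'\ge1$. Then $\Lambda\cap tQ$ is covered by $(2t+1)^{r+1}$ translates of $\Lambda\cap Q$. Moreover, $\Lambda$ has a basis $(b_i)$ for which the sets
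\[S(t)=\Big\{\textstyle\sum_i k_ib_i: k_i\in\Z,\ |k_i|\cdot\|b_i\|_Q\le \frac{t}{16(r+1)}\Big\}\]
satisfy $S(t)\subseteq\frac t{16}Q$, $S(t)+S(t')\subseteq S(t+t')$, and $\Lambda\cap tQ\subseteq S(2^{O(r^2)}t)$. Each $S(t)$ is covered by $(4t)^{r+1}$ translates of $S(1)$.
\end{lemma}
\begin{proof}
For the first claim, take a maximal subset of $\Lambda\cap tQ$ with no nonzero difference in $Q$, and compare volumes. For the rest, take an LLL-reduced basis~\cite{LLL} with respect to an ellipsoid approximating $Q$. Its orthogonality defect is $2^{O(r^2)}$, so Cramer's rule gives $|k_i|\|b_i\|_Q\le2^{O(r^2)}\|\sum_jk_jb_j\|_Q$. The other claims are immediate.\qed
\end{proof}

Splitting each coefficient range into powers of two writes $S(t)$ as a sum of few two-element sets. We can therefore add a linear image of $S(t)$ to a set of integers, or to a table with linear costs, in time $N^{o(1)}$ times the size of the result.

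\paragraph*{Convolutions}
The \emph{$(\max,\min)$-skewed convolution}~\cite{BFHSW} of vectors $(A[i])_{i=0}^n$ and $(B[j])_{j=0}^n$ is the vector with entries $C[k]=\max_{i+j=k}\min\{A[i],B[j]+k\}$.

\section{Algorithm via Tight Due Dates}\label{sec:alg}

We now derive Theorem~\ref{thm:main} from Theorem~\ref{thm:bridge}. Let $I_0=\{0\}$, and let $I_k=(d^{(k)}-L\pmax,d^{(k)}]$ for $k\ge1$. A feasible vector is \emph{tight} at $k$ if $s_k\in I_k$. With $s_0=0$, every vector is tight at $0$. Algorithm~\ref{alg:main} keeps a table $f_k$ on $I_k$ only, and jumps from one tight index to the next.

\begin{algorithm}[h]
\caption{\textsc{BridgeScheduler}($J$)}\label{alg:main}
\begin{algorithmic}[1]
\State Set $f_0(0)=0$, and set all entries of $f_1,\ldots,f_{D_\#}$ to $\infty$.
\State Split each $I_k$ with $k\ge1$ into $L$ intervals of length $\pmax$.
\For{$b=1,\ldots,D_\#$ and $a=0,\ldots,b-1$}
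\Statex\quad-- For each piece of $I_a$ and each piece of $I_b$, solve Bridge on $J_{a+1}\cup\cdots\cup J_b$, starting from $f_a$. The checkpoints are the last jobs of $J_{a+1},\ldots,J_{b-1}$.
\Statex\quad-- Lower the entries of $f_b$ to the reported values.
\EndFor
\State Extend each entry of each $f_a$ by all jobs of $J_{a+1}\cup\cdots\cup J_{D_\#}$, where feasible.
\State Return the cheapest extension.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\textsc{BridgeScheduler} returns the minimum cost of a feasible vector.
\end{lemma}
\begin{proof}
Every finite entry $f_k(s)$ is the cost of a feasible choice from $J_1\cup\cdots\cup J_k$ with load $s$. Let $z^*$ be optimal, with loads $s_k^*$. We claim that whenever $z^*$ is tight at $k$, the entry $f_k(s_k^*)$ is the cost of $z^*$ on $J_1\cup\cdots\cup J_k$. This holds for $k=0$.

Let $a<b$ be consecutive tight indices, and assume the claim for $a$. The part of $z^*$ between them is a loose solution of one of the Bridge instances. It has minimum cost among the solutions ending at $s_b^*$, since a cheaper one would improve $z^*$. Hence the claim holds for $b$.

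After the last tight index every due date has slack at least $\pmax$. As costs are negative, $z^*$ contains all later jobs, and it is found in the last two steps.\qed
\end{proof}

The algorithm solves $O(D_\#^2L^2)$ Bridge instances, and these dominate its running time. A schedule is recovered by storing back-pointers. This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:bridge}.

\section{Rounding via Rich Sets}\label{sec:rich}

We next show that, after a few jobs are set aside, fractional solutions can be rounded without changing their total processing time. For a set of jobs $A$, let $\sigma(A)$ be the number of different signed sums of at most $F$ processing times from $A$, with repetitions allowed.

Call $A$ \emph{rich} if it contains $m$ disjoint \emph{blocks} of at most $\beta$ jobs each, such that every $p_i$ with $i\in A$ is a $\{-1,0,1\}$-combination of the processing times in each block. The empty set is rich. A nonempty rich set has at least $m$ jobs.

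\begin{lemma}\label{lem:rich}
Any set $A$ can be made rich by removing at most $E$ jobs, in $n\sigma(A)N^{o(1)}$ time.
\end{lemma}
\begin{proof}
A set is \emph{dissociated} if no nontrivial $\{-1,0,1\}$-combination of its processing times vanishes. Its subset sums are distinct, so it has at most $2\log N$ jobs. Let $A_0=A$, let $B_{j+1}$ be a maximal dissociated subset of $A_j$, and let $A_{j+1}=A_j\setminus B_{j+1}$. Every processing time in $A_j$ is a $\{-1,0,1\}$-combination of each of $B_1,\ldots,B_j$.

Let $k=\lceil10\log N\rceil$. Let $X_{j,s}$ be the set of sums of at most $s$ processing times from $A_j$, with repetitions. The product $\prod_{s\le k}|X_{j,s}|$ is non-increasing in $j$ and at most $N^{2k+2}$. So for some $j$ among the first $O(\log^2N)$ multiples of $2km$, it drops by a factor of at most $1.2$ from $j$ to $j'=j+2km$. Since $1.2^k>N^2$, there is also an $s<k$ with $|X_{j,s+1}|\le1.2|X_{j,s}|$. Hence $|X_{j,s+1}|<2|X_{j',s}|$.

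For $i\in A_j$, the sets $X_{j',s}$ and $p_i+X_{j',s}$ lie in $X_{j,s+1}$, so they intersect. Thus $p_i$ is a signed sum of at most $2k$ processing times from $A_{j'}$. Group $B_{j+1},\ldots,B_{j'}$ into $m$ blocks of $2k$ sets, and within a block express each summand by a different set. This shows that $A_j$ is rich. We removed $O(m\log^4N)\le E$ jobs. All sets of sums involved have size at most $\sigma(A)$ and are computed by dynamic programming.\qed
\end{proof}

A \emph{relation} on $A$ is a vector $k\in\Z^A$ with $p(k)=0$ and $\|k\|_1\le F$. Let $\HH(A)\subseteq\R^A$ be the space of vectors orthogonal to all relations. These are essentially the Freiman homomorphisms of~\cite{TV}. Note that $p\in\HH(A)$, and that the restriction of $\HH(A)$ to $A'\subseteq A$ lies in $\HH(A')$.

\begin{lemma}\label{lem:lift}
Any $r+1$ jobs support a nonzero relation. The space $\HH(A)$ has dimension at most $r$, and a rational basis can be computed in $n\sigma(A)N^{o(1)}$ time.
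\end{lemma}
\begin{proof}
Among the $(F_0+1)^{r+1}$ combinations of $r+1$ processing times with coefficients in $[0,F_0]$, two have the same value. This gives the first claim.

Greedily build a maximal $B\subseteq A$ with no nonzero relation whose entries lie in $[-F_0,F_0]$, keeping a table of all such combinations of $B$. Then $|B|\le r$, and every other job has a relation with $B$ in which it occurs. So each element of $\HH(A)$ is determined by its values on $B$.

Now run a breadth-first search from $0$ to depth $F/2$ in the graph on $\Z$ with steps $\pm p_i$, for $i\in A$. The relations are exactly the step counts of closed walks of length at most $F$. They are therefore generated by the relations given by the non-tree edges. Each of these is a linear equation in the at most $r$ values on $B$.\qed
\end{proof}

Let $\varphi:\R^A\to\R^d$ evaluate this basis. The \emph{lift} of $A$ is the map $\Phi(\zeta)=(\varphi(\zeta),c(\zeta))$, together with the lattice $\Lambda=\varphi(\Z^A)\times\Z$. Both $p$ and $c$ factor through $\Phi$, and we regard them as linear functions on $\R^{d+1}$ too. We write $\Phi_i$ for the image of job $i$, and $e$ for the last unit vector. The \emph{reserve} $U$ of a nonempty rich set is the union of its first $m_0$ blocks, so $|U|\le\eta^4m$.

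\begin{lemma}\label{lem:round}
Let $A$ be nonempty and rich. Let $\zeta\in[0,1]^A$ equal $\frac12$ on $U$ and satisfy $\varphi(\zeta)\in\varphi(\Z^A)$. Then there is $z\in\{0,1\}^A$ with $\varphi(z)=\varphi(\zeta)$ whose prefix sums are within $(|U|+r+1)\pmax$ of those of $\zeta$. For every $\tilde c\in c+\HH(A)$, it satisfies $|c(z)-c(\zeta)|\le(|U|+r+1)\max_i|\tilde c_i|$.
\end{lemma}
\begin{proof}
We first round outside $U$ with the floating variables method~\cite{BG}. Scan $A\setminus U$ in order. Whenever $d+2$ scanned coordinates are fractional, move them within the kernel of $\Phi$ until one becomes integral. This gives $\zeta'$ with $\Phi(\zeta')=\Phi(\zeta)$. Write $\zeta'=z^0+\frac12\mathbf 1_U+\delta$, where $z^0$ is integral and zero on $U$, and $\delta\in[0,1)^A$ has at most $d+1$ nonzero entries, all outside $U$. Once a prefix has been scanned, at most $d+1$ of its coordinates ever change again.

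It now suffices to find $\xi\in\{0,1\}^U$ with $\varphi(\xi)=t$, where $t=\varphi(\frac12\mathbf 1_U+\delta)\in\varphi(\Z^A)$. Indeed, $z=z^0+\xi$ then has the required prefix sums, and $c(z)-c(\zeta)=\tilde c(z-\zeta')$.

Let $\xi$ be uniformly random. For a homomorphism $\theta:\varphi(\Z^A)\to\R/\Z$, let $\rho_i\in(-\frac12,\frac12]$ represent its value on job $i$. Put $\Pi(\theta)=\prod_{i\in U}\cos(\pi\rho_i)\ge0$. Fourier inversion gives
\[\Pr[\varphi(\xi)=t]=\int\Pi(\theta)\cos\Big(2\pi\big(\textstyle\frac12\sum_{i\in U}\rho_i-\theta(t)\big)\Big)\,d\theta.\]

Suppose first that $|\rho_i|\le1/(6F)$ for all $i\in A$. For every relation $k$, the number $\rho(k)$ is an integer of absolute value at most $1/6$. Hence $\rho\in\HH(A)$, and so $\theta(t)\equiv\frac12\sum_{i\in U}\rho_i+\rho(\delta)$. As $|\rho(\delta)|\le1/6$, the last cosine is at least $\frac12$.

Otherwise some $|\rho_i|$ exceeds $1/(6F)$. The expression of $p_i$ by a block is a relation, so every block has a job $j$ with $|\rho_j|>1/(6F\beta)$. Then $\Pi(\theta)\le\exp(-m_0/(6F\beta)^2)\le N^{-2\beta}$.

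Finally, $\int\Pi\ge\int\Pi^2$, which is the probability that two independent copies of $\varphi(\xi)$ agree. Every value of $\varphi(\xi)$ is a combination of the first block with integer coefficients of absolute value at most $|U|$. So $\int\Pi\ge(2|U|+1)^{-\beta}\ge N^{-\beta}$. Altogether, $\Pr[\varphi(\xi)=t]\ge\frac12N^{-\beta}-\frac32N^{-2\beta}>0$.\qed
\end{proof}

The algorithm never performs this rounding. We use it only to show that certain solutions cannot be optimal.

\section{Fast Bridges}\label{sec:bridge}

In this section we prove Theorem~\ref{thm:bridge}. For the analysis, fix an end $y$ at which some minimum-cost solution is loose, and let $\OPT$ be its cost. The algorithm does not depend on $y$.

\subsection{Subproblems}

We generalize the problem to allow recursion. The starting point is the system
\begin{equation}\label{eq:root}
\sum_{i\le j}p_i\zeta_i\le d_j-x_0-(R+1)\pmax\ \ \text{at checkpoints $j$},\qquad |p(\zeta)-(y_0-x_0)|\le(R+1)\pmax.
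\end{equation}
A \emph{subproblem} at depth $k\le h$ consists of:
\begin{itemize}
\item a set $A$ of \emph{free} jobs, and a \emph{default} value in $\{0,1\}$ for each remaining, \emph{fixed}, job;
\item a polytope $\PP\subseteq[0,1]^A$, given by \eqref{eq:root} and $k$ more inequalities, with the defaults substituted;
\item a table $f$ whose set $X$ of finite entries is nonempty, and a number $\Gamma>0$.
\end{itemize}
A point of $\PP$ has \emph{room} $t$ if each of these inequalities has slack at least $t$ times its largest absolute coefficient on $A$. Changing $s$ coordinates loses at most $s$ room. We require:
\begin{enumerate}
\item[(S1)] Each $x\in X$ comes from a start $x'$ and an assignment $z'$ of the fixed jobs, with $x=x'+p(z')$ and $f(x)=f_0(x')+c(z')$. This assignment differs from the defaults on at most $3E(k+1)\le R/2$ jobs.
\item[(S2)] The set $A$ is rich, and some $\tilde c\in c+\HH(A)$ has $|\tilde c_i|\le\Gamma/E$ for all $i\in A$.
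\item[(S3)] The polytope $\PP$ has a point with room $R/4$.
\end{enumerate}
By (S1) and \eqref{eq:root}, we have the following.
\begin{quote}
$(*)$ Let $x\in X$, and let the prefix sums of $z\in\{0,1\}^A$ exceed those of a point of $\PP$ by at most $R\pmax/2$. Then there is a solution of cost $f(x)+c(z)$ ending at $x+p(z)$.
\end{quote}
The subproblem is \emph{good} if it has a \emph{witness}. This is a pair of $x^*\in X$ and $z^*\in\PP\cap\{0,1\}^A$ such that $z^*$ has room $R-3E(k+1)\ge R/2$, $x^*+p(z^*)=y$, and $f(x^*)+c(z^*)\le\OPT$.

Suppose that $A\neq\emptyset$. We describe the subproblem by a convex body in its lift:
\[K_0=\Phi(\PP)+[0,\Gamma]e,\qquad\Delta=K_0-K_0.\]

\begin{lemma}\label{lem:body}
The vectors $e$ and $\Phi_i$, for $i\in A$, lie in $\Delta/m$. In $n\sigma(A)N^{o(1)}$ time we can compute $o\in\Lambda$ with $\Delta/\kappa\subseteq K_0-o$, where $\kappa=O(r)$, and a polytope $K$ with $\eta^{-O(r)}$ facets such that
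\[(1+\eta)(K_0-o)\subseteq K\subseteq(1+2\eta)(K_0-o).\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:cost} and~\ref{lem:lift}, some relation $k$ on $A$ has $1\le|c(k)|=|\tilde c(k)|\le F\Gamma/E$. Hence $\Gamma\ge m$, and $me\in\Delta$.

For $i\in A$, let $\epsilon\in\{-1,0,1\}^A$ express $p_i$ in each of the $m$ blocks simultaneously. Take a point with room $R/4$, and set its block coordinates to $(1+\epsilon_j)/2$ or to $(1-\epsilon_j)/2$. This gives two points of $\PP$ with difference $\epsilon$. The vectors $\Phi(\epsilon)$ and $m\Phi_i$ agree except in the last coordinate, where they differ by at most $m(\beta+1)\Gamma/E\le\Gamma$. So $m\Phi_i\in\Delta$. In particular, every point of $\R^{d+1}$ is within $(r+1)/m$ of $\Lambda$ in the norm of $\Delta$.

We turn to the computation. The box and the checkpoint inequalities define a polymatroid in the variables $p_i\zeta_i$, so the greedy algorithm optimizes over them with $\tilde O(n)$ operations. Map this polymatroid to at most $h+r+3$ dimensions by $\Phi$ and the remaining inequalities. By the equivalence of weak optimization and weak separation~\cite{GLS}, we can optimize over $K_0$ to $N^{o(1)}$ bits in $nN^{o(1)}$ time. Mixing with a point that has room repairs the tiny violations this method permits.

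Find a simplex in $K_0$ whose volume cannot be doubled by replacing one vertex. All points of $K_0$ have barycentric coordinates in $[-2,2]$, so a lattice point near its centroid can serve as $o$. The support values of $K_0$ in $\eta^{-O(r)}$ directions, spread evenly relative to this simplex, yield $K$.\qed
\end{proof}

Applied to tightened inequalities, the same method distinguishes a polytope that has a point with room $R/2$ from one that has no point with room $R/4$. We use this test to discard candidate subproblems violating (S3), and it never discards a good one. We also discard candidates with $X=\emptyset$.

The lift has a description of $N^{o(1)}$ bits, and $K_0$ lies between balls of radii $2^{-N^{o(1)}}$ and $2^{N^{o(1)}}$. So $K$ can be written with $N^{o(1)}$ bits, with a bound independent of the depth. Computing volumes, Macbeath regions, and the objects of Lemmas~\ref{lem:mac} and~\ref{lem:gap} from $K$ takes $\eta^{-O(r^2)}N^{o(1)}=N^{o(1)}$ time.

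From now on we move the origin to $o$. The \emph{image} of $\zeta$ is $\Phi(\zeta)-o$, and we add $p(o)$ and $c(o)$ to the indices and entries of $f$. This shift is undone when we pass to a new subproblem. We have $\Delta/\kappa\subseteq K_0\subseteq K\subseteq2\Delta$.

A \emph{plan} is a pair of $x\in X$ and $u\in K\cap\Lambda$ with $x+p(u)=y$ and $f(x)+c(u)\le\OPT$. A witness gives a plan, but a general plan need not come from a solution. Still, all plans lie near the boundary.

\begin{lemma}\label{lem:boundary}
No plan $(x,u)$ has $u\in(1-\sqrt\eta)K$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $\tau=\Gamma\sqrt\eta/(2\kappa)$. Since $\Gamma e\in\Delta$, we have $u-\tau e\in(1-\sqrt\eta/2)K\subseteq(1-\eta)K_0$.

Define $K_1$ like $K_0$, but first reset the reserve coordinates of all points of $\PP$ to $\frac12$. By Lemma~\ref{lem:body}, $K_0\subseteq K_1+(|U|/m)\Delta\subseteq K_1+\eta K_0$. Comparing support functions gives $(1-\eta)K_0\subseteq K_1$. So some reset point $\zeta$ has image $u-te$ with $t\ge\tau$.

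Round $\zeta$ by Lemma~\ref{lem:round}. This preserves $p$ and raises the cost by at most $(|U|+r+1)\Gamma/E<\tau$. By $(*)$ we obtain a solution ending at $y$ that is cheaper than $\OPT$, a contradiction.\qed
\end{proof}

We measure a subproblem in two ways. Its \emph{size} is $|X+p(\Lambda\cap K)|$, or $|X|$ if $A=\emptyset$. By Lemma~\ref{lem:body}, the size is at least $\sigma(A)$. Its \emph{potential} is $\Psi(K)$, where $\Psi(C)$ is the number of different pairs $(p(u),c(u))$ with $u\in C\cap\Lambda$. The next lemma is the heart of the algorithm.

\begin{lemma}\label{lem:branch}
Given a subproblem of size $s$ at depth less than $h$ with $A\ne\emptyset$, we can compute in $nsN^{o(1)}$ time a family of \emph{children}, which are subproblems one level deeper of total size at most $2^{O(r^6)}s$. If the subproblem is good, then some good child has no free jobs or has potential at most $\eta^{1/3}\Psi(K)$.
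\end{lemma}

Before proving the lemma, we show that it gives the algorithm.

\begin{proof}[of Theorem~\ref{thm:bridge}]
Apply Lemma~\ref{lem:rich} to all jobs. Fix the removed jobs with default $0$, and apply them to $f_0$ by the ordinary Knapsack dynamic program. Let $\PP$ be given by \eqref{eq:root}, and let $\Gamma=E\max_i|c_i|$. A loose solution ending at $y$ has room $R$ in \eqref{eq:root}, so this root subproblem is good. Its size is $O(R\pmax)$ by the last inequality of \eqref{eq:root}, and its potential is $N^{O(r^2)}$.

Apply Lemma~\ref{lem:branch} recursively down to depth $h$. For each end, report the smallest entry in any subproblem without free jobs. By $(*)$, all these entries are costs of solutions.

Along a suitable path of good subproblems, the potential drops by a factor $2^{r^9/3}$ at each level, and it is always at least $1$. So within $O(\log N/r^7)\le h$ levels we reach a good subproblem without free jobs, which reports $\OPT$. The total size of all subproblems is $2^{O(r^6h)}R\pmax=\pmax N^{o(1)}$, which gives the running time.\qed
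\end{proof}

\subsection{Comparing Halfway}

We now prove Lemma~\ref{lem:branch}. The first task is to select a few regions of $K$, each with a small set of table entries. There are three steps.

\begin{itemize}
\item \emph{The net.} Take an $\eta^3$-dense subset of $2\Lambda\cap K$, in the norm of $\Delta$, with $\eta^{-O(r)}$ points. Keep the points $v$ with $M(v)\supseteq\eta^2\Delta$. Among them, choose a maximal family $\VV$ for which the sets $v+M(v)/100$ are disjoint. Write $Q_v=M(v)$. By Lemma~\ref{lem:mac}(ii), every $u$ with $M(u)\supseteq2\eta^2\Delta$ lies in $v+Q_v/8$ for some $v\in\VV$.

Let $S_v(t)$ be the progression of Lemma~\ref{lem:gap} for $Q_v$, and let $T_v(t)=p(S_v(t))$. Divide $\VV$ into \emph{classes} by the value of $\lfloor\log\vol Q_v\rfloor$. There are $O(r^{10})$ classes.

\medskip
\item \emph{The competition.} For each class and each integer $\mu$, consider the triples $(x,v,q)$ with $x\in X$, $v$ in the class, $q\in S_v(1)$, and $x+p(v/2+q)=\mu$. If there are any, choose a \emph{winner} minimizing $f(x)+c(v/2+q)$, and put $\mu$ into the set $W_v$ of its net point.

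We have $v/2+S_v(2)\subseteq\Lambda\cap K$, so $W_v+T_v(1)\subseteq X+p(\Lambda\cap K)$. The sets $W_v$ of one class are disjoint, so $\sum_v|W_v|=O(r^{10})s$.

\medskip
\item \emph{The seeds.} For each $v$, scan $W_v$. When an unmarked point $\mu$ is found, call it a \emph{center} and mark $\mu+T_v(2)$. A center is a \emph{seed} if $\mu+T_v(4)$ contains at least $|T_v(1)|/G$ points of $W_v$. Here $G=2^{\Theta(r^6)}$, with a sufficiently large constant. Let $Z_v$ be the set of seeds.

The translates of $T_v(1)$ at different centers are disjoint. So there are at most $s/|T_v(1)|$ centers, and each point of $W_v$ is counted by at most $|T_v(5)|/|T_v(1)|\le20^{r+1}$ of them. Therefore
\begin{equation}\label{eq:seeds}
\sum_{v\in\VV}|Z_v|\cdot|T_v(1)|\le2^{O(r^6)}s.
\end{equation}
\end{itemize}

These steps take $sN^{o(1)}$ time. The next lemma shows that the seeds locate any witness.

\begin{lemma}\label{lem:select}
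There is $B=2^{O(r^5)}$, depending only on $r$, with the following property. Let $(x^*,z^*)$ be a witness, and let $u_0$ be the image of $z^*$. Then some $v'\in\VV$ satisfies
\begin{enumerate}
\item[(a)] $u_0\in v'+BQ_{v'}$;
\item[(b)] $x^*\in Z_{v'}-p(v'/2)+p(\Lambda\cap BQ_{v'})$;
\item[(c)] $\Psi(Q_{v'})\le2^{O(r^6)}\sqrt\eta\cdot\Psi(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Crossing a plan with a winner.} Let $(x,u)$ be a plan with $M(u)\supseteq2\eta^2\Delta$. Choose $v\in\VV$ with $u\in v+Q_v/8$. For $q\in S_v(1)$, let $(x',v',q')$ be the winner at $\mu=x+p(v/2+q)$ in the class of $v$. Define
\[u^+=u-(v/2+q)+(v'/2+q').\]
This lattice point is the midpoint of
\[2u-v-2q\in v+\tfrac38Q_v\qquad\text{and}\qquad v'+2q'\in v'+\tfrac18Q_{v'},\]
so it lies in $K$. Both triples reach $\mu$, and the winner is no more expensive. Hence $(x',u^+)$ is again a plan. By Lemma~\ref{lem:mac}(i) and (ii),
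\begin{equation}\label{eq:cross}
\tfrac14M(u),\ \tfrac14Q_v,\ \tfrac14Q_{v'}\subseteq M(u^+)\qquad\text{and}\qquad u,v,v'\in u^++3M(u^+).
\end{equation}

\emph{Reaching a stable plan.} Start from $(x^*,u_0)$. As $u_0\in K_0$, we have $M(u_0)\supseteq(\eta/\kappa)\Delta$. Replace the current plan by a crossing as long as some $q$ gives $\vol M(u^+)\ge2^{r^5}\vol M(u)$. All Macbeath regions lie in $\Delta$, so there are $t=O(r^5)$ replacements. Throughout, $M(u)\supseteq4^{-t}(\eta/\kappa)\Delta\supseteq2\eta^2\Delta$, so crossing remains possible.

Let $(x,u)$ be the final plan, with net point $v$. Summing \eqref{eq:cross} over the replacements gives
\begin{equation}\label{eq:near}
u_0-u\in4^tM(u).
\end{equation}

\emph{Finding a seed.} Consider the set $\mathcal M=x+p(v/2)+T_v(1)$, and the net point $v'$ of the winner at any of its points. The volumes of $Q_v$ and $Q_{v'}$ agree within a factor $2$. Since the plan is final, $\vol M(u^+)$ exceeds them by a factor of at most $2^{O(r^5)}$. By \eqref{eq:cross} and Lemma~\ref{lem:mac}(iv), there is $B_0=2^{O(r^5)}$ with
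\begin{equation}\label{eq:close}
Q_v\subseteq B_0Q_{v'},\qquad Q_{v'}\subseteq B_0Q_v,\qquad v'-v\in B_0Q_v.
\end{equation}
The sets $v'+Q_{v'}/100$ are disjoint, so by volume only $2^{O(r^6)}$ net points satisfy \eqref{eq:close}. Fix one, $v'$, that wins on a $2^{-O(r^6)}$ fraction of $\mathcal M$.

By \eqref{eq:close} and Lemma~\ref{lem:gap}, we have $|\mathcal M|\ge2^{-O(r^6)}|T_{v'}(1)|$, and $\mathcal M$ is covered by $2^{O(r^6)}$ translates of $T_{v'}(1)$. So one translate contains at least $|T_{v'}(1)|/G$ points of $\mathcal M\cap W_{v'}$. Take one of these points, $\mu_1=x+p(v/2+q)$, and a center $\mu$ that marked it. The whole translate lies in $\mu+T_{v'}(4)$, so $\mu$ is a seed.

Claim (a) follows from \eqref{eq:near} and \eqref{eq:close}. For (b), both plans end at $y$, so $x^*=x+p(u-u_0)$. Hence
\[x^*=\mu-p(v'/2)+(\mu_1-\mu)+p\big((v'-v)/2-q+u-u_0\big).\]
Here $\mu_1-\mu\in T_{v'}(2)$, and the argument of the last term is a lattice vector in $2^{O(r^5)}Q_{v'}$.

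\emph{Bounding the potential.} Let $Q=M(u)/8$. For $1\le i\le1/(8\sqrt\eta)$, choose $a_i\in\Lambda$ within $(r+1)/m$ of $(1-2i\sqrt\eta)u$, in the norm of $\Delta$. The sets $a_i+(Q\cap\Lambda)$ lie in $K$. We claim that no two of them share a pair of values of $p$ and $c$.

If the sets for $i<j$ did, there would be $k\in\Lambda$ with $p(k)=c(k)=0$ and
\[u+k\in(1-\lambda)u+\tfrac12M(u)\subseteq(1-\lambda)K,\qquad\text{where }\lambda=2(j-i)\sqrt\eta\le\tfrac14.\]
Then $(x,u+k)$ would be a plan, contradicting Lemma~\ref{lem:boundary}. Thus $\Psi(Q)=O(\sqrt\eta)\Psi(K)$. As $Q_{v'}\subseteq2^{O(r^5)}Q$, claim (c) follows from Lemma~\ref{lem:gap}.\qed
\end{proof}

\subsection{Building the Children}

For each $v\in\VV$ with $Z_v\ne\emptyset$ we build one candidate child. Let $g$ be the function of Lemma~\ref{lem:mac}(iii) for $v$. We evaluate it on $\zeta$ through the image of $\zeta$, and write $g_i$ for the coefficient of job $i$. Let $B_1=(r+1)(B+1)$, and add to $\PP$ the inequality
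\begin{equation}\label{eq:new}
g(\zeta)\le B_1(1+R/E).
\end{equation}
Every point of $\PP$ satisfying \eqref{eq:new} has its image in $v+B_2Q_v$, where $B_2=(r+1)B_1(1+R/E)=2^{O(r^5)}$.

Let $\gamma$ be the largest number with $\gamma e\in Q_v$. A facet of $Q_v$ through $\gamma e$ gives a linear function $\ell$ with $\ell(e)=1$ and $|\ell|\le\gamma$ on $Q_v$. Put $\tilde c'=\ell\circ\Phi$, which lies in $c+\HH(A)$, and put $\Gamma'=2B_2\gamma$. We fix jobs by three rules, in this order:
\begin{enumerate}
\item Fix each job with $|g_i|>B_1/E$. Its default is the value that minimizes $g$.
\item Fix each remaining job with $|\tilde c'_i|>\Gamma'/E$, with default $0$. If there are at least $E$ such jobs, abandon the child.
\item Make the remaining set rich by Lemma~\ref{lem:rich}, fixing the removed jobs with default $0$.
\end{enumerate}
The resulting free set $A'$ satisfies (S2) with $\tilde c'$ and $\Gamma'$.

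To compute the new table, choose $B_3=2^{O(r^5)}$ with $\Lambda\cap(B+2B_2)Q_v\subseteq S_v(B_3)$, and let
\[Y_v=Z_v-p(v/2)+T_v(B_3).\]
Start with the restriction of $f$ to $Y_v$, and process the newly fixed jobs one at a time. Each job either keeps its default or is flipped, which changes the index by $\pm p_i$ and the entry by $\pm c_i$. We count the flips, allow at most $3E$ of them, and drop all indices outside $Y_v$. At the end we minimize over the count, and add the processing time and cost of the new defaults. This maintains (S1).

\paragraph*{Correctness.}
Let $(x^*,z^*)$ be a witness, and let $v$ be the net point given by Lemma~\ref{lem:select}. By (a), $g(z^*)\le B_1$. Since $z^*$ has room at least $3E$, changing up to $3E$ of its coordinates keeps it in $\PP$.

The vector $z^*$ disagrees with fewer than $E$ defaults of Rule~1. Otherwise, resetting $E$ of these jobs would give a point of $\PP$ with $g<0$. After resetting all of them we still have $g\le B_1$, and \eqref{eq:new} holds with room $R$ on the remaining jobs.

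Rule~2 does not abandon the child. If it found $E$ jobs, we could set them first to maximize and then to minimize $\tilde c'$. This would give two points with images in $v+B_2Q_v$ on which $\tilde c'$ differs by more than $2B_2\gamma$, contradicting the choice of $\ell$.

Thus $z^*$ disagrees with fewer than $3E$ new defaults. Let $z^{(j)}$ agree with $z^*$ on $A'$ and on the first $j$ newly fixed jobs, and with the defaults on the rest. It lies in $\PP$, and $g(z^{(j)})\le3B_1$, so its image is in $v+B_2Q_v$. When the dynamic program follows $z^*$ from $x^*$, it visits the indices $x^*+p(z^{(j)}-z^{(0)})$. By (b), these all lie in $Y_v$.

So the restriction of $z^*$ to $A'$, together with the resulting table entry, is a witness for the child. It has lost at most $3E$ room in the old inequalities, and it has room at least $R-2E$ in \eqref{eq:new}. The child is good.

\paragraph*{Size and Potential.}
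Consider a child with $A'\ne\emptyset$, and mark its objects with primes. The restriction of $\HH(A)$ to $A'$ lies in $\HH(A')$. Hence
\[\pi(\Phi'(\zeta)+te)=\Phi(\zeta)+te\qquad(\zeta\in\R^{A'},\ t\in\R)\]
defines a linear map. It sends $\Lambda'$ into $\Lambda$ and preserves $p$ and $c$. By \eqref{eq:new} and the choice of $\Gamma'$, we have $\pi(\Delta')\subseteq4B_2Q_v$, and so $\pi(K')\subseteq8B_2Q_v$.

For the good child above, Lemma~\ref{lem:gap} and (c) now give
\[\Psi(K')\le\Psi(8B_2Q_v)\le2^{O(r^6)}\sqrt\eta\cdot\Psi(K)\le\eta^{1/3}\Psi(K).\]
For every child, the finite entries of the table lie in a translate of $Y_v$. Its size is therefore at most
\[|Y_v+p(\Lambda\cap8B_2Q_v)|\le|Z_v|\cdot|T_v(2^{O(r^5)})|\le2^{O(r^6)}|Z_v|\cdot|T_v(1)|.\]
By \eqref{eq:seeds}, the sizes of the children add up to at most $2^{O(r^6)}s$.

There are $N^{o(1)}$ candidates. For each, the three rules take $n\sigma(A)N^{o(1)}$ time, the dynamic program takes $n|Y_v|N^{o(1)}$ time, and the test of (S3) takes $nN^{o(1)}$ time. The total is $nsN^{o(1)}$. This completes the proof of Lemma~\ref{lem:branch}, and with it the proofs of Theorems~\ref{thm:bridge} and~\ref{thm:main}.

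\section{Fast Skewed Convolutions}\label{sec:skew}

In this section we prove Theorem~\ref{thm:skew}, using fresh notation. By simultaneous binary search, it suffices to solve $O(\log n)$ instances of the following problem. Given thresholds $t_k$, decide for each $k$ whether some $i+j=k$ has $A[i]\ge t_k$ and $B[j]\ge t_k-k$.

As in~\cite{Kosaraju,KPR}, we round the thresholds to quantiles. Let $g=\lceil n^{1/\omega}\rceil$ and $s=\lceil(n+1)/g\rceil$. Let $\mathcal A_a$ be the set of indices of the $as$ largest entries of $A$, with ties broken in a fixed order. Let $a(t)$ be the largest $a$ for which all these entries are at least $t$. Define $\mathcal B_b$ and $b(t)$ in the same way from $B$. The functions $a$ and $b$ are monotone, with at most $g$ steps each.

Fewer than $s$ indices outside $\mathcal A_{a(t)}$ have $A[i]\ge t$, and likewise for $B$. We check these indices directly for each $k$, in $O(n^2/g)$ total time. It remains to compute the numbers
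\[N_k=|\{(i,j)\in\mathcal A_{a(t_k)}\times\mathcal B_{b(t_k-k)}:i+j=k\}|.\]
One polynomial product for every pair $(a,b)$ would take $\tilde O(ng^2)$ time. We save by observing that the two thresholds differ by exactly $k$, so only a short segment of each product is needed.

\begin{lemma}
All $N_k$ can be computed in $n\cdot g^{\omega-1+o(1)}\log^{O(1)}n$ time.
\end{lemma}
\begin{proof}
Split the integers into windows of length $2n+1$, and group the indices $k$ by the window containing $t_k$. Let $\Omega$ be the union of a window and its predecessor. It contains both $t_k$ and $t_k-k$ for all $k$ in the group. Let $g_\Omega$ be the number of steps of $a$ and $b$ inside $\Omega$, so that $\sum g_\Omega\le4g$.

If $g_\Omega=0$, the pair needed for $k$ is $(a(t_k),b(t_k))$. There are at most $2g+1$ such pairs overall, and we compute one polynomial product for each.

Otherwise let $\ell=\lceil n/g_\Omega\rceil$. Cut the sets into pieces of length $\ell$ by defining
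\[A_{a,u}(x)=\sum_{0\le i<\ell,\ u\ell+i\in\mathcal A_a}x^i\qquad(u\in\Z),\]
and define $B_{b,u}(x)$ in the same way. A \emph{row} is a pair $(a(t),\lfloor t/\ell\rfloor)$ with $t\in\Omega$, and a \emph{column} is a pair $(b(t),\lfloor t/\ell\rfloor)$ with $t\in\Omega$. There are $O(g_\Omega)$ of each. For $\delta\in\{0,1,2\}$, define the polynomial matrices
\[X[(a,\alpha),v]=A_{a,\alpha-v},\qquad Y_\delta[v,(b,\beta)]=B_{b,v-\beta-\delta}.\]
Only $O(g_\Omega)$ values of $v$ give a nonzero column of $X$. The entry of $XY_\delta$ in row $(a,\alpha)$ and column $(b,\beta)$ is the sum of $A_{a,u}B_{b,u'}$ over all $u+u'=\alpha-\beta-\delta$.

Let $(a,\alpha)$ be the row of $t_k$, and let $(b,\beta)$ be the column of $t_k-k$. Then $k=(\alpha-\beta)\ell+\rho$ with $|\rho|<\ell$. A product $A_{a,u}B_{b,u'}$ has degree at most $2\ell-2$, so it can contribute to $N_k$ only if $\alpha-\beta-(u+u')\in\{0,1,2\}$. Hence
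\[N_k=\sum_{\delta=0}^2[x^{\rho+\delta\ell}]\,(XY_\delta)[(a,\alpha),(b,\beta)].\]
The three matrix products take $\tilde O(\ell\cdot g_\Omega^{\omega+o(1)})=\tilde O(n\cdot g_\Omega^{\omega-1+o(1)})$ time. As $\omega\ge2$ and $\sum g_\Omega\le4g$, the lemma follows.\qed
\end{proof}

By the choice of $g$, both $n^2/g$ and $ng^{\omega-1}$ are $O(n^{2-1/\omega})$. This proves Theorem~\ref{thm:skew}.

\section{Discussion and Open Problems}\label{sec:disc}

We have shown that $1||\sum w_jU_j$ with few due dates and polynomially bounded weights can be solved in time almost linear in $n\pmax$, and that skewed convolution has exponent at most $2-1/\omega$. The subpolynomial factor in the first bound is large, and we make no claim of practicality. Several questions remain.

\begin{itemize}
\item \emph{Many due dates:} Can the factor $D_\#^2$ be removed? This would match the second bound of Theorem~\ref{thm:LB}. The factor comes from trying every pair of consecutive tight due dates. Our rounding argument needs slack at all checkpoints, so it cannot compare solutions that are tight in different places.

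\medskip
\item \emph{Large weights:} The depth of our recursion is controlled by counting costs, which causes the factor $w_{\max}^{o(1)}$. Is there an algorithm whose number of arithmetic operations does not depend on the weights?

\medskip
\item \emph{Skewed convolutions:} Can the exponent $3/2$ be reached without assuming $\omega=2$?

\medskip
\item \emph{Other dynamic programs:} Theorem~\ref{thm:bridge} assumes nothing about its initial table. It may therefore apply to other dynamic programs in which Knapsack-like stretches alternate with steps of a different kind.
\end{itemize}

\end{document}
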